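\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ii}{\mathfrak i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\essinf}{essinf}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Sharp decay rates with acoustic boundary conditions]
{Sharp decay rates for the wave equation with acoustic boundary conditions on non-locally reacting surfaces}
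\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of the solutions of
$$
\begin{cases}
u_{tt}-c^2\Delta u=0 &\text{in $\R\times\Omega$,}\\
\mu v_{tt}-\Div_\Gamma(\sigma\nabla_\Gamma v)+\delta v_t+\kappa v+\rho u_t=0,\quad v_t=\partial_\nu u\quad &\text{on $\R\times\Gamma_1$,}\\
\partial_\nu u=0 &\text{on $\R\times\Gamma_0$,}
\end{cases}
$$
where $\Omega\subset\R^N$ is a bounded domain with boundary $\Gamma_0\cup\Gamma_1$. Mugnolo and Vitillaro proved stability, without a rate, when the boundary is $C^2$, $\Gamma_1$ is connected and $\delta\not\equiv0$.

We first show that every solution approaches an explicit profile, affine in time. Here the boundary is Lipschitz, the coefficients are bounded and measurable, $\delta$ is bounded below on some open set, and $\Gamma_1$ has any number of components. This includes the case they left open. For $C^2$ boundaries we then prove that strong solutions approach their profile at the rate $1/\log t$, and at the rate $t^{-1/2}$ when the whole boundary is a damped membrane, whatever the shape of $\Omega$. When all of $\Gamma_1$ is damped we characterize the rigid parts $\Gamma_0$ that allow polynomial decay. Examples show that both rates are optimal, and in no configuration is the uniform rate better than $1/t$.
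\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

\subsection{The problem and earlier work}
This paper is concerned with the behavior, as $t\to\infty$, of the solutions of
\begin{equation}\label{P}
\begin{cases}
u_{tt}-c^2\Delta u=0 &\text{in $\R\times\Omega$,}\\
\mu v_{tt}-\Div_\Gamma(\sigma\nabla_\Gamma v)+\delta v_t+\kappa v+\rho u_t=0\qquad &\text{on $\R\times\Gamma_1$,}\\
v_t=\partial_\nu u &\text{on $\R\times\Gamma_1$,}\\
\partial_\nu u=0 &\text{on $\R\times\Gamma_0$,}\\
(u,v,u_t,v_t)_{|t=0}=U_0.
\end{cases}
\end{equation}
Here $u$ is the velocity potential of a fluid in a cavity $\Omega$, $\Gamma_0$ is a rigid wall, and $v$ is the normal displacement of a membrane $\Gamma_1$. We write $\nu$ for the outward normal and $\nabla_\Gamma$, $\Div_\Gamma$ for the tangential gradient and divergence. The following assumptions will be used.
\begin{enumerate}
\item[(A0)] $\Omega\subset\R^N$, $N\ge2$, is open, bounded and connected, with Lipschitz boundary $\Gamma=\Gamma_0\cup\Gamma_1$. The sets $\Gamma_0$, $\Gamma_1$ are closed and disjoint, and $\Gamma_1\ne\emptyset$.
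\item[(A1)] $c,\rho$ are positive constants and $\mu,\sigma,\delta,\kappa\in L^\infty(\Gamma_1)$, with $\essinf\mu>0$, $\essinf\sigma>0$ and $\delta,\kappa\ge0$.
\item[(A2)] $\essinf_\omega\delta>0$ for some nonempty relatively open set $\omega\subseteq\Gamma_1$.
\item[(A3)] $\Gamma$ is of class $C^2$.
\end{enumerate}

The model goes back to Beale and Rosencrans \cite{BR} in the locally reacting case $\sigma\equiv0$, and to \cite[\S6]{Beale} for membranes. Our starting point is the memoir of Mugnolo and Vitillaro \cite{MV}. Their stability theorem \cite[\S1.3]{MV} assumes (A0--3), Lipschitz coefficients and a connected $\Gamma_1$. (For continuous $\delta$, (A2) just means $\delta\not\equiv0$.) It states that the energy tends to zero whenever $\int_\Omega u_t=c^2\int_{\Gamma_1}v$. It gives no rate, and it does not decide whether the mean value of $u$ converges. In \cite[\S6.3]{MV} the analysis is extended to a disconnected $\Gamma_1$, provided $\kappa$ and $\delta$ both vanish on at most one component. The remaining case is left open. The relation of \eqref{P} to the Eulerian and Lagrangian models was later studied in \cite{Vit}.

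The decay rates we know of for $\sigma>0$ require a further damping inside $\Omega$; see \cite{VF} and the surveys in \cite{JLZ,PV}. With boundary damping only, polynomial rates are known when $\sigma\equiv0$, see \cite{MRQ,AN,NPS}, and for walls with a different, thermoelastic, dissipation \cite{AG}. The abstract result \cite[Theorem~1.1]{NPS} does not cover \eqref{P}. It needs the transfer function of the wall to have a coercive real part, whereas for a membrane this function is a compact operator on $L^2(\Gamma_1)$.

The closest quantitative results concern the dynamic Wentzell condition, a different coupling in which the boundary unknown is the trace of $u$. For that problem, in smooth domains, Buffe \cite{Buffe} proved logarithmic decay under localized damping. Parada and Vanspranghe \cite{PV} proved by microlocal methods that, with constant coefficients and under geometric control, the energy of strong solutions is $o(1/t)$, and that the exponent is sharp in the disk.

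\subsection{Main results I: the asymptotic profile}
Replacing $t$ by $ct$, $v$ by $cv$ and $(\mu,\sigma,\delta,\kappa)$ by $\rho^{-1}(\mu,\sigma/c^2,\delta/c,\kappa/c^2)$, we assume from now on that $c=\rho=1$. We shall see that \eqref{P} defines a strongly continuous group $T(t)$, with generator $-A$, on the complex space
$$\cH=H^1(\Omega)\times H^1(\Gamma_1)\times L^2(\Omega)\times L^2(\Gamma_1).$$
By the solution of \eqref{P} we mean $U(t)=(u,v,u_t,v_t)(t)=T(t)U_0$. We set
\begin{gather*}
\fa(v,\xi)=\int_{\Gamma_1}\sigma\nabla_\Gamma v\cdot\nabla_\Gamma\bar\xi+\kappa v\bar\xi,\\
\cN=\{\gamma\in H^1(\Gamma_1):\fa(\gamma,\gamma)=0\},\qquad
\cN_0=\Big\{\beta\in\cN:\ \delta\beta=0,\ \int_{\Gamma_1}\beta=0\Big\}.
\end{gather*}
Thus $\cN$ is spanned by the characteristic functions of the finitely many components of $\Gamma_1$ on which $\kappa\equiv0$. The case left open in \cite{MV} is $\cN_0\ne\{0\}$.

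For $\beta\in\cN_0$ let $u_\beta\in H^1(\Omega)$ be the harmonic function of zero mean with $\partial_\nu u_\beta=\beta$ on $\Gamma_1$ and $\partial_\nu u_\beta=0$ on $\Gamma_0$. When $\cN=\{0\}$ let $v^*\in H^1(\Gamma_1)$ be the unique (real) solution of $-\Div_\Gamma(\sigma\nabla_\Gamma v^*)+\kappa v^*+1=0$. We call \emph{trivial} the following solutions, all of which appear in \cite{MV}:
\begin{equation}\label{trivial}
(u,v)=\begin{cases}
(a_0+a_1t,\ a_1v^*),\quad a_0,a_1\in\C, &\text{if $\cN=\{0\}$,}\\
(a_0+u_\beta,\ \gamma+t\beta),\quad a_0\in\C,\ \gamma\in\cN,\ \beta\in\cN_0,\quad &\text{if $\cN\ne\{0\}$.}
\end{cases}
\end{equation}
For $U=(u,v,w,z)\in\cH$ we consider the functionals
\begin{alignat*}{2}
L(U)&=\int_\Omega w-\int_{\Gamma_1}v,&\qquad J_\xi(U)&=\int_{\Gamma_1}(\mu z+\delta v+u)\xi,\\
K(U)&=\int_\Omega u-J_{v^*}(U),& M_\beta(U)&=\int_{\Gamma_1}(\mu\beta+u_\beta)v-\int_\Omega u_\beta w.
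\end{alignat*}
We put $\cI=\{L,K\}$ if $\cN=\{0\}$, and $\cI=\{L,J_\gamma,M_\beta:\gamma\in\cN,\ \beta\in\cN_0\}$ otherwise.

\begin{thm}[\bf Asymptotic profile]\label{thm1}
Let (A0--2) hold and $U_0\in\cH$. There is exactly one trivial solution $U^\infty$ such that $\ell(U^\infty(0))=\ell(U_0)$ for all $\ell\in\cI$, and
$$\|U(t)-U^\infty(t)\|_\cH\to0\qquad\text{as $t\to\infty$.}$$
When $\cN\ne\{0\}$, the solution $U$ is bounded on $[0,\infty)$ if and only if $J_\beta(U_0)=0$ for all $\beta\in\cN_0$, and in this case $U(t)$ converges in $\cH$.
\end{thm}

\begin{rem}
If $\Gamma_1$ is connected and $L(U_0)=0$, as in the stability theorem of \cite{MV}, then $U^\infty=(a_0,0,0,0)$. Here $a_0=K(U_0)/(|\Omega|-\int_{\Gamma_1}v^*)$ if $\kappa\not\equiv0$, and $a_0=J_1(U_0)/|\Gamma_1|$ if $\kappa\equiv0$. So the mean value of $u$ converges too.

At the end of \cite[\S7.3]{MV} it is asked whether the conditions $J_\gamma(U_0)=0$, for all $\gamma\in\cN$ of zero mean, prevent an unbounded drift of the membrane. Theorem~\ref{thm1} shows that they do.
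\end{rem}

The proof follows the strategy of \cite[Chapter~6]{MV}, where the conservation of $L$ and $J_\gamma$ was observed. The additional ingredients are $K$ and $M_\beta$, which are affine in time along solutions.

\subsection{Main results II: decay rates}
The next result holds, in particular, under the hypotheses of the stability theorem of \cite{MV}.

\begin{thm}[\bf Logarithmic decay]\label{thm2}
Let (A0--3) hold and $k\in\N$. There is $C_k>0$ such that
$$\|U(t)-U^\infty(t)\|_\cH\le\frac{C_k}{[\log(2+t)]^k}\,\|U_0\|_{D(A^k)}\qquad\text{for all $t\ge0$, $U_0\in D(A^k)$.}$$
\end{thm}

To measure the influence of the rigid wall we use the impedance problem
\begin{equation}\label{imp}
\Delta\phi+\lambda^2\phi=f\ \text{ in $\Omega$},\qquad \partial_\nu\phi+\ii\lambda\phi=0\ \text{ on $\Gamma_1$},\qquad\partial_\nu\phi=0\ \text{ on $\Gamma_0$},
\end{equation}
where $\ii$ is the imaginary unit. By the Fredholm alternative and unique continuation, it has a unique solution in $H^1(\Omega)$ for all $\lambda>0$ and $f\in L^2(\Omega)$. For $\alpha\ge0$ we consider the following condition, which involves only $\Omega$ and $\Gamma_1$.
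\begin{enumerate}
\item[(G$_\alpha$)] There is $C>0$ such that $\lambda\|\phi\|_{L^2(\Omega)}\le C\lambda^\alpha\|f\|_{L^2(\Omega)}$ for all large $\lambda$ and all $f$.
\end{enumerate}
The best rate that is uniform over strong solutions is
$$\fd(t)=\sup\big\{\|U(t)-U^\infty(t)\|_\cH:\ \|U_0\|_{D(A)}\le1\big\}.$$

\begin{thm}[\bf Polynomial decay]\label{thm3}
Let (A0--3) hold, $\essinf_{\Gamma_1}\delta>0$ and $k\in\N$.
\begin{enumerate}
\item[i)] If $\Gamma_0=\emptyset$, there is $C_k>0$ such that
$$\|U(t)-U^\infty(t)\|_\cH\le C_k(1+t)^{-k/2}\|U_0\|_{D(A^k)}\qquad\text{for all $t\ge0$, $U_0\in D(A^k)$.}$$
For each such $U_0$ the left-hand side is $o(t^{-k/2})$.
\item[ii)] For any $\Gamma_0$, if (G$_\alpha$) holds then the same is true with $k/(2+\alpha)$ in place of $k/2$.
\item[iii)] Conversely, if $\fd(t)=O(t^{-1/s})$ for some $s>0$, then (G$_{2s+6}$) holds.
\end{enumerate}
\end{thm}

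\begin{rem}
Suppose that the energy of the wave equation with $\partial_\nu u+u_t=0$ on $\Gamma_1$ and $\partial_\nu u=0$ on $\Gamma_0$ decays at a uniform exponential rate, as it does in smooth domains under the geometric control condition of \cite{BLR}. Then Duhamel's formula, applied to $e^{\ii\lambda t}\phi$, gives (G$_0$). Hence the rate $t^{-k/2}$ holds in this case as well.
\end{rem}

Theorems~\ref{thm2}--\ref{thm3} are proved through resolvent estimates. Since $\sigma$ and $\mu$ are only measurable, no symbolic calculus is available for the boundary operator. We avoid it by proving three inequalities for the Helmholtz operator that involve \emph{no boundary condition} (Lemmas~\ref{tang}--\ref{dual}). The membrane equation is then used only in weak form. In particular, the speed of the membrane waves need not be compared with the speed of sound.

\subsection{Main results III: optimality}
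\begin{thm}[\bf Lower bounds]\label{thm4}
Let (A0--2) hold. In each of the following cases there is $c_0>0$ such that the stated bound holds for all $t\ge1$.
\begin{enumerate}
\item[i)] Without further assumptions, $\fd(t)\ge c_0/t$. In particular the decay is never uniformly exponential.
\item[ii)] If $\Omega$ is the unit ball, $\Gamma_0=\emptyset$ and $\mu,\sigma,\kappa$ are constant, then $\fd(t)\ge c_0t^{-1/2}$.
\item[iii)] If, in addition to the hypotheses of ii), $N\ge3$ and $\delta$ vanishes in a neighborhood of a great circle, then $\fd(t)\ge c_0/\log(2+t)$.
\item[iv)] If $\Omega=\{r_0<|x|<1\}$, $0<r_0<1$, and $\Gamma_0=\{|x|=1\}$, then $\fd(t)\ge c_0/\log(2+t)$.
\end{enumerate}
\end{thm}

Thus the rates in Theorems~\ref{thm2} and \ref{thm3}--i) cannot be improved. Moreover, in Theorem~\ref{thm3}--i) one can drop neither the lower bound on $\delta$ nor the hypothesis on $\Gamma_0$. We do not claim that $t^{-1/2}$ is the exact rate in every domain.

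The rest of the paper is arranged as follows:
\begin{itemize}
\item[-] \S\ref{sec2} fixes the notation and lists the known results we use;
\item[-] \S\ref{sec3} contains the proof of Theorem~\ref{thm1};
\item[-] in \S\ref{sec4} we prove the estimates for the Helmholtz operator;
\item[-] in \S\ref{sec5} we deduce Theorems~\ref{thm2}--\ref{thm3};
\item[-] in \S\ref{sec6} we prove Theorem~\ref{thm4}.
\end{itemize}

\section{Background and preliminaries}\label{sec2}

\subsection{Notation}
We denote by $\|\cdot\|$ the norm of $L^2(\Omega)$, and by $\|\cdot\|_{\Gamma'}$ that of $L^2(\Gamma')$ for $\Gamma'\subseteq\Gamma$. Functions on $\Gamma_1$ are extended by zero to $\Gamma_0$. Given $\lambda\ge1$ we set
$$P=\Delta+\lambda^2,\qquad \|u\|_\lambda^2=\|\nabla u\|^2+\lambda^2\|u\|^2.$$
We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. The positive constants $C$ and $c_1$ may change from line to line. They never depend on the functions being estimated or on the parameters $\lambda,\tau,\Lambda,R,n,t$.

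\subsection{Known results}
Assume (A3). Then the distance from $\Gamma$ is of class $C^2$ near $\Gamma$ in $\overline\Omega$ (\cite[Lemma~14.16]{GT}), so $\nu$ extends to a $C^1$ field on $\overline\Omega$. If $u\in H^1(\Omega)$, $\Delta u\in L^2(\Omega)$, and either $u_{|\Gamma}\in H^{3/2}(\Gamma)$ or $\partial_\nu u\in H^{1/2}(\Gamma)$, then $u\in H^2(\Omega)$ and
\begin{equation}\label{H2}
\|u\|_{H^{3/2}(\Gamma)}\lesssim\|u\|_{H^2(\Omega)}\lesssim\|\Delta u\|+\|u\|+\|\partial_\nu u\|_{H^{1/2}(\Gamma)};
\end{equation}
see \cite[Chapters~1--2]{Gri}. We shall also use the weight function of Fursikov and Imanuvilov.

\begin{lem}[{\cite[Lemma~1.1]{FI}}]\label{FI}
Let $\widetilde\Omega$ be a bounded connected open set with $C^2$ boundary, and let $O\subset\subset\widetilde\Omega$ be a ball. There is a function $\psi$, of class $C^2$ on the closure of $\widetilde\Omega$, which is positive in $\widetilde\Omega$, vanishes on $\partial\widetilde\Omega$, and has no critical point in that closure outside $O$.
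\end{lem}

Resolvent bounds are turned into decay by the following theorem. Part i) is from \cite{AB,LV}, part ii) from \cite{Burq,BD}, and part iii) is \cite[Theorem~2.4]{BT}.

\begin{thm}\label{semi}
Let $-B$ generate a bounded strongly continuous semigroup $S(t)$ on a Hilbert space, and let $B$ have no spectrum on $\ii\R$.
\begin{enumerate}
\item[i)] $S(t)x\to0$ as $t\to\infty$ for every $x$.
\item[ii)] If $\|(B+\ii\lambda)^{-1}\|\le Ce^{C|\lambda|}$ on $\R$, then $\|S(t)B^{-1}\|=O(1/\log t)$.
\item[iii)] For $s>0$ the following are equivalent: $\|(B+\ii\lambda)^{-1}\|=O(|\lambda|^s)$ as $|\lambda|\to\infty$; $\|S(t)B^{-1}\|=O(t^{-1/s})$; $\|S(t)B^{-1}x\|=o(t^{-1/s})$ for every $x$.
\end{enumerate}
\end{thm}

\section{The asymptotic profile}\label{sec3}

\subsection{Abstract setting}
As in \cite[Chapter~4]{MV}, we let $D(A)$ be the set of all $U=(u,v,w,z)\in[H^1(\Omega)\times H^1(\Gamma_1)]^2$ such that, in the weak sense, $\Delta u\in L^2(\Omega)$, $\Div_\Gamma(\sigma\nabla_\Gamma v)\in L^2(\Gamma_1)$, $\partial_\nu u=z$ on $\Gamma_1$ and $\partial_\nu u=0$ on $\Gamma_0$. We set
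$$AU=\Big(-w,\ -z,\ -\Delta u,\ \tfrac1\mu\big[-\Div_\Gamma(\sigma\nabla_\Gamma v)+\kappa v+\delta z+w_{|\Gamma_1}\big]\Big).$$
The energy form, the energy seminorm and the norm of $\cH$ are
\begin{gather*}
[U,U']=\int_\Omega\big(\nabla u\cdot\nabla\overline{u'}+w\overline{w'}\big)+\fa(v,v')+\int_{\Gamma_1}\mu z\overline{z'},\\
|U|_E^2=[U,U],\qquad\|U\|_\cH^2=|U|_E^2+\|u\|^2+\|v\|_{\Gamma_1}^2.
\end{gather*}
Green's formula gives
\begin{equation}\label{diss}
\Real[AU,U]=\int_{\Gamma_1}\delta|z|^2\qquad\text{for all $U\in D(A)$.}
\end{equation}

\begin{lem}\label{gen}
Let (A0--1) hold. Then $-A$ generates a strongly continuous group $T(t)$ on $\cH$ and has compact resolvent. For every $U_0\in\cH$ the function $t\mapsto|T(t)U_0|_E$ is nonincreasing, and it is constant if $\delta\equiv0$.
\end{lem}
\begin{proof}
By \eqref{diss}, $|\Real(AU,U)_\cH|\lesssim\|U\|_\cH^2$. Let $s\in\R$. Eliminating $w$ and $z$ turns the equation $(A+s)U=F$ into a variational problem on $H^1(\Omega)\times H^1(\Gamma_1)$, with test functions $(\zeta,\xi)$ and continuous form
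$$\int_\Omega(\nabla u\cdot\nabla\bar\zeta+s^2u\bar\zeta)+\fa(v,\xi)+\int_{\Gamma_1}(s^2\mu+s\delta)v\bar\xi+s\int_{\Gamma_1}(u\bar\xi-v\bar\zeta).$$
The last term is purely imaginary when $(\zeta,\xi)=(u,v)$, so the form is coercive for large $|s|$. By the Lax--Milgram and Lumer--Phillips theorems both $A$ and $-A$ are generators. The assertion on $|T(t)U_0|_E$ follows from \eqref{diss} and density.

Let $U_n\to0$ weakly in $D(A)$. All four components tend to zero weakly in $H^1$, hence strongly in $L^2$. Therefore
$$\|\nabla u_n\|^2=\int_{\Gamma_1}z_n\bar u_n-\int_\Omega\bar u_n\Delta u_n\to0,\qquad \int_{\Gamma_1}\sigma|\nabla_\Gamma v_n|^2=-\int_{\Gamma_1}\bar v_n\Div_\Gamma(\sigma\nabla_\Gamma v_n)\to0.$$
So $D(A)$ is compactly embedded in $\cH$.
\end{proof}

\subsection{Splitting of the phase space}
Let $\cV$ be the space of initial values of the trivial solutions \eqref{trivial}. It consists of the vectors $(a_0,a_1v^*,a_1,0)$ if $\cN=\{0\}$, and of the vectors $(a_0+u_\beta,\gamma,0,\beta)$ otherwise. These belong to $D(A)$, and $-A$ maps them to $(a_1,0,0,0)$ and $(0,\beta,0,0)$ respectively. Hence $A\cV\subseteq\cV$, $A^2=0$ on $\cV$, and the pairs \eqref{trivial} are indeed solutions. We set
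$$\cH_*=\{U\in\cH:\ \ell(U)=0\text{ for all }\ell\in\cI\}.$$

\begin{lem}\label{split}
Let (A0--1) hold. Then $\cH=\cV\oplus\cH_*$, both summands are invariant under $T(t)$, and $|\cdot|_E$ is equivalent to $\|\cdot\|_\cH$ on $\cH_*$.
\end{lem}
\begin{proof}
Let $U_0\in D(A)$ and $U(t)=T(t)U_0$. Then $\frac d{dt}L(U)=\int_\Omega\Delta u-\int_{\Gamma_1}z=0$, and $\frac d{dt}J_\xi(U)=-\fa(v,\bar\xi)$ for $\xi\in H^1(\Gamma_1)$. So $J_\gamma$ is conserved for $\gamma\in\cN$. When $\cN=\{0\}$ we have $\fa(v,v^*)=-\int_{\Gamma_1}v$, whence $\frac d{dt}K(U)=L(U)$. For $\beta\in\cN_0$, since $\delta\beta=0$,
$$\frac d{dt}M_\beta(U)=\int_{\Gamma_1}(\mu\beta+u_\beta)z-\int_\Omega u_\beta\Delta u=\int_{\Gamma_1}\mu\beta z+\int_\Omega\nabla u_\beta\cdot\nabla u=J_\beta(U).$$
The integrated forms of these identities extend by density to $U_0\in\cH$. They show that $\cH_*$ is invariant.

We claim that $\cV\cap\cH_*=\{0\}$. Let $U$ belong to this intersection. Suppose first that $\cN=\{0\}$, and put $d=|\Omega|-\int_{\Gamma_1}v^*=|\Omega|+\fa(v^*,v^*)>0$. Then $L(U)=a_1d$ gives $a_1=0$, and $K(U)=a_0d$ gives $a_0=0$.

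Suppose now that $\cN\ne\{0\}$, so $U=(a_0+u_\beta,\gamma,0,\beta)$. For every vector of this form,
\begin{equation}\label{Jbeta}
J_{\bar\beta}(U)=\int_{\Gamma_1}\mu|\beta|^2+\|\nabla u_\beta\|^2.
\end{equation}
Hence $\beta=0$. Next, $L(U)=0$ gives $\int_{\Gamma_1}\gamma=0$, and then $0=J_{\bar\gamma}(U)=\int_{\Gamma_1}\delta|\gamma|^2$. So $\gamma\in\cN_0$, and $0=M_{\bar\gamma}(U)=\int_{\Gamma_1}\mu|\gamma|^2+\|\nabla u_\gamma\|^2$ gives $\gamma=0$. Finally, using $J_\xi(U)=0$ with a nonzero characteristic function $\xi\in\cN$, we get $a_0=0$. This proves the claim. Since the span of $\cI$ has dimension at most $\dim\cV$, the splitting follows.

If the two norms were not equivalent, there would be $U_n\in\cH_*$ with $\|U_n\|_\cH=1$ and $|U_n|_E\to0$. Along a subsequence $u_n$ and $v_n$ converge in $L^2$, so $U_n$ converges in $\cH$. The limit is a unit vector of $\cH_*$ with zero energy. It therefore has the form $(a_0,\gamma,0,0)$ with $\gamma\in\cN$, and so lies in $\cV$, a contradiction.
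\end{proof}

We denote by $\Pi$ the projection onto $\cH_*$ along $\cV$. It commutes with $T(t)$ and with $A$. By $T_*(t)$ and $A_*$ we denote the restrictions to $\cH_*$, which we equip with $|\cdot|_E$. Thus $T_*(t)$ is a contraction for $t\ge0$.

\begin{lem}\label{nospec}
Let (A0--2) hold. Then $A_*$ has no spectrum on $\ii\R$.
\end{lem}
\begin{proof}
The resolvent being compact, it suffices to exclude eigenvalues. Let $U\in D(A)\cap\cH_*$ satisfy $(A+\ii\lambda)U=0$ with $\lambda\in\R$, so that $w=\ii\lambda u$ and $z=\ii\lambda v$. If $\lambda=0$, then $u$ is constant and $v\in\cN$, so $U\in\cV\cap\cH_*=\{0\}$.

If $\lambda\ne0$, then \eqref{diss} gives $z=v=0$ on $\omega$, and the fourth equation gives $u=0$ on $\omega$. Take a ball $O$ centered on $\omega$ with $O\cap\Gamma\subseteq\omega$. Since $u=\partial_\nu u=0$ on $\omega$, the extension of $u$ by zero solves $\Delta u+\lambda^2u=0$ in the connected set $\Omega\cup O$. It is analytic and vanishes in $O\setminus\overline\Omega$. Hence $u=0$, $z=\partial_\nu u=0$ and $U=0$.
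\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{split}, the conditions on $U^\infty$ say exactly that $U^\infty(0)=U_0-\Pi U_0$. Then
\begin{equation}\label{diff}
U(t)-U^\infty(t)=T_*(t)\Pi U_0,
\end{equation}
which tends to zero by Lemma~\ref{nospec} and Theorem~\ref{semi}--i). When $\cN\ne\{0\}$, it follows that $U$ is bounded if and only if $\beta=0$ in \eqref{trivial}, in which case $U^\infty$ is constant. If $\beta=0$, then $J_{\beta'}(U_0)=\int_{\Gamma_1}(\delta\gamma+a_0)\beta'=0$ for all $\beta'\in\cN_0$. The converse follows from \eqref{Jbeta}.
\end{proof}

For later use we note that $\fd(t)\asymp\|T_*(t)A_*^{-1}\|$ by \eqref{diff}. Also, since $A^2=0$ on the finite-dimensional space $\cV$,
\begin{equation}\label{onV}
\|U\|_\cH\lesssim\|(A+\ii\lambda)U\|_\cH\qquad\text{for $U\in\cV$, $\lambda\in\R$, $|\lambda|\ge1$.}
\end{equation}

\section{Estimates for the Helmholtz operator}\label{sec4}
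In this section (A0) and (A3) hold and $\lambda\ge1$. No boundary condition is imposed.

\subsection{Rellich and Carleman inequalities}
Let $X\in C^1(\overline\Omega;\R^N)$, and let $b,q\in C^1(\overline\Omega)$ and $y\in H^2(\Omega)$ be real. Put $\theta=b-\Div X$. The Divergence Theorem gives the classical multiplier identity
\begin{multline}\label{mult}
\int_\Omega(\Delta y+qy)(2X\cdot\nabla y+by)=\int_\Gamma\Big[2\partial_\nu y\,X\cdot\nabla y-(X\cdot\nu)(|\nabla y|^2-qy^2)+by\,\partial_\nu y\Big]\\
-\int_\Omega\Big[2DX(\nabla y,\nabla y)+\theta|\nabla y|^2+y\nabla b\cdot\nabla y+(X\cdot\nabla q-\theta q)y^2\Big].
\end{multline}
Estimates for complex functions are obtained by adding those for the real and imaginary parts. We set
$$\mathcal R_X(u)=2\Real(\partial_\nu\bar u\,X\cdot\nabla u)-(X\cdot\nu)(|\nabla u|^2-\lambda^2|u|^2)\qquad\text{on $\Gamma$.}$$
At points where $X=p\nu$ this equals $p(|\partial_\nu u|^2-|\nabla_\Gamma u|^2+\lambda^2|u|^2)$. We apply \eqref{mult} with $q=\lambda^2$, first with $b=0$ and then with $X=x$, $b=N-1$. For all $u\in H^2(\Omega)$ we obtain
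\begin{align}
\Big|\int_\Gamma\mathcal R_X(u)\Big|&\lesssim\|u\|_\lambda^2+\|Pu\|^2,\label{rel}\\
\|u\|_\lambda^2&\lesssim\|Pu\|^2+\|\nabla u\|_\Gamma^2+\lambda^2\|u\|_\Gamma^2.\label{mor}
\end{align}

The next lemma is the usual Carleman computation with an exponentially convexified weight (compare \cite{FI}). We include it because we need the exact boundary term, and our weight is only $C^2$.

\begin{lem}\label{carl}
Let $\psi\in C^2(\overline\Omega)$ be real, with $\nabla\psi\ne0$ on a compact set $\cK\subseteq\overline\Omega$. There are $m,c_1>0$, $\tau_0\ge1$ and $b\in C^1(\overline\Omega)$ with the following property. Put $\Phi=e^{m\psi}-1$. If $\tau\ge\tau_0\lambda$ and $u\in H^2(\Omega)$ is real and vanishes outside $\cK$, then
\begin{equation}\label{carl1}
c_1\tau^2\|e^{\tau\Phi}u\|^2-\int_\Gamma\mathcal B\le\|e^{\tau\Phi}Pu\|^2,
\end{equation}
where $\mathcal B$ is the boundary integrand of \eqref{mult} for $y=e^{\tau\Phi}u$, $X=\nabla\Phi$, $q=\tau^2|\nabla\Phi|^2+\lambda^2$. On any relatively open subset of $\Gamma$ where $\psi=0$ we have, with $p=\partial_\nu\Phi$,
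\begin{equation}\label{carl2}
\mathcal B=\mathcal R_{\nabla\Phi}(u)+(2\tau^2p^3+\tau pb)u^2+(2\tau p^2+b)u\,\partial_\nu u.
\end{equation}
\end{lem}
\begin{proof}
We have $D^2\Phi=e^{m\psi}(m^2\nabla\psi\otimes\nabla\psi+mD^2\psi)$. Put $\theta_0=m^2e^{m\psi}|\nabla\psi|^2$ and, on $\cK$, $\mathbf n=\nabla\psi/|\nabla\psi|$. For every unit vector $\mathbf e$, both
$$2D^2\Phi(\mathbf e,\mathbf e)+\theta_0\qquad\text{and}\qquad 2D^2\Phi(\mathbf n,\mathbf n)-\theta_0$$
are at least $e^{m\psi}(m^2|\nabla\psi|^2-2m|D^2\psi|)$. We fix $m$ so large that this is positive on $\cK$. We then choose $b\in C^1(\overline\Omega)$ uniformly so close to $\Delta\Phi+\theta_0$ that both quantities remain positive on $\cK$ when $\theta_0$ is replaced by $\theta=b-\Delta\Phi$.

Since $X\cdot\nabla q=2\tau^2D^2\Phi(\nabla\Phi,\nabla\Phi)$, the last integral in \eqref{mult}, which we call $I$, satisfies
$$I\ge c_1\big(\|\nabla y\|^2+\tau^2\|y\|^2\big)-C\|y\|\,\|\nabla y\|-C\lambda^2\|y\|^2.$$
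Put $S_1=\Delta y+qy$ and $S_2=2\nabla\Phi\cdot\nabla y+by$. A direct calculation gives $S_1-\tau S_2=e^{\tau\Phi}Pu-\tau\theta y$. Hence, by \eqref{mult},
$$I-\int_\Gamma\mathcal B=-\int_\Omega S_1S_2\le\frac1{4\tau}\|S_1-\tau S_2\|^2\le\|e^{\tau\Phi}Pu\|^2+C\tau\|y\|^2.$$
For $\tau_0$ large the last two estimates give \eqref{carl1}, with a smaller $c_1$. On a relatively open subset of $\Gamma$ where $\psi=0$ we have $\nabla\Phi=p\nu$, $y=u$ and $\nabla y=\nabla u+\tau pu\nu$. Substituting these into $\mathcal B$ gives \eqref{carl2}.
\end{proof}

\subsection{Three boundary estimates}
A weight that decreases away from $\Gamma_1$ controls the tangential gradient. The result is a time-harmonic analogue of a trace estimate of Lasiecka and Triggiani \cite{LT}.

\begin{lem}\label{tang}
There is $d_0>0$ such that, for all $u\in H^2(\Omega)$,
$$\|\nabla_\Gamma u\|_{\Gamma_1}\lesssim\|\partial_\nu u\|_{\Gamma_1}+\lambda\|u\|_{\Gamma_1}+\|Pu\|+e^{-d_0\lambda}\|u\|_{H^1(\Omega)}.$$
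\end{lem}
\begin{proof}
We may take $u$ real. Let $\cK$ be a thin closed collar of $\Gamma_1$ in $\overline\Omega$, disjoint from $\Gamma_0$, and let $\psi\in C^2(\overline\Omega)$ equal $-\operatorname{dist}(\cdot,\Gamma_1)$ on $\cK$. Let $\chi\in C^\infty(\overline\Omega)$ vanish outside $\cK$ and equal $1$ near $\Gamma_1$. We apply Lemma~\ref{carl} to $\chi u$, with $\tau=\tau_0\lambda$. On $\Gamma_1$ we have $p=m>0$, and on $\Gamma_0$ we have $\mathcal B=0$. So \eqref{carl1}--\eqref{carl2} give
$$m\|\nabla_\Gamma u\|_{\Gamma_1}^2\le C\big(\|\partial_\nu u\|_{\Gamma_1}^2+\lambda^2\|u\|_{\Gamma_1}^2\big)+\big\|e^{\tau\Phi}(\chi Pu+2\nabla\chi\cdot\nabla u+u\Delta\chi)\big\|^2.$$
To conclude, observe that $\Phi\le0$ on $\cK$ and that $\Phi$ has a negative maximum on the support of $\nabla\chi$.
\end{proof}

With a weight that increases away from $\Gamma$, the tangential gradient has the unfavorable sign. We remove it by means of the unweighted estimate \eqref{rel}. The resulting error does not grow with $\tau$, and this is all we shall need.

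\begin{lem}\label{glob}
Let $\omega'\subseteq\Gamma$ be nonempty and relatively open. There are $C,\tau_0\ge1$ such that, for all $\tau\ge\tau_0\lambda$ and $u\in H^2(\Omega)$,
$$\tau^2\big(\|u\|^2+\|u\|_\Gamma^2\big)\le C\big(\|u\|_\lambda^2+\|\partial_\nu u\|_\Gamma^2\big)+Ce^{C\tau}\big(\|Pu\|^2+\|\nabla u\|_{\omega'}^2+\|u\|_{\omega'}^2\big).$$
\end{lem}
\begin{proof}
Again we take $u$ real. We push $\Gamma$ outwards by a small bump supported in a compact set $\Sigma\subset\omega'$. This gives a bounded connected $C^2$ domain $\widetilde\Omega\supset\Omega$ such that $\Gamma\setminus\Sigma\subset\partial\widetilde\Omega$ and $\widetilde\Omega\setminus\overline\Omega\ne\emptyset$. Let $\psi$ be given by Lemma~\ref{FI} with $O\subset\subset\widetilde\Omega\setminus\overline\Omega$. Then $\psi\ge0$ and $\nabla\psi\ne0$ on $\overline\Omega$, while $\psi=0$ on $\Gamma\setminus\Sigma$. We apply Lemma~\ref{carl} with $\cK=\overline\Omega$.

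On $\Gamma\setminus\Sigma$ we have $p=-|\nabla\Phi|\le-c_1$. So, after enlarging $\tau_0$, \eqref{carl2} and Young's inequality give
$$-\mathcal B\ge-\mathcal R_{\nabla\Phi}(u)+c_1\tau^2u^2-C|\partial_\nu u|^2\qquad\text{on $\Gamma\setminus\Sigma$.}$$
On $\Sigma$ we simply use $|\mathcal B|+|\mathcal R_{\nabla\Phi}(u)|+\tau^2u^2\le Ce^{C\tau}(|\nabla u|^2+u^2)$. Hence
$$-\int_\Gamma\mathcal B\ge c_1\tau^2\|u\|_\Gamma^2-\int_\Gamma\mathcal R_{\nabla\Phi}(u)-C\|\partial_\nu u\|_\Gamma^2-Ce^{C\tau}\big(\|\nabla u\|_{\omega'}^2+\|u\|_{\omega'}^2\big).$$
We insert this in \eqref{carl1}, and use \eqref{rel} and $1\le e^{\tau\Phi}\le e^{C\tau}$.
\end{proof}

The third estimate bounds $\partial_\nu u$ in a negative norm. Its proof uses the known device of adding absorption to the Helmholtz equation, see \cite{BSW}.

\begin{lem}\label{dual}
For all $u\in H^2(\Omega)$ and $g\in H^1(\Gamma)$,
$$\Big|\int_\Gamma g\,\partial_\nu u\Big|\lesssim\big(\|u\|+\|u\|_\Gamma+\lambda^{-1}\|Pu\|\big)\big(\|\nabla_\Gamma g\|_\Gamma+\lambda\|g\|_\Gamma\big).$$
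\end{lem}
\begin{proof}
By density we may take $g\in H^{3/2}(\Gamma)$. Since $\lambda^2-\ii\lambda$ is not a Dirichlet eigenvalue, there is $V\in H^2(\Omega)$ with $PV=\ii\lambda V$ and $V_{|\Gamma}=g$. Put $G=\|\nabla_\Gamma g\|_\Gamma+\lambda\|g\|_\Gamma$ and $G'=\|\partial_\nu V\|_\Gamma$. The imaginary and real parts of
$$\|\nabla V\|^2-\lambda^2\|V\|^2+\ii\lambda\|V\|^2=\int_\Gamma\bar g\,\partial_\nu V$$
give $\lambda^2\|V\|^2\le GG'$ and $\|\nabla V\|^2\le2GG'$. By \eqref{rel}, with $X=\nu$ on $\Gamma$, we get $(G')^2\lesssim G^2+GG'$. Thus $G'+\lambda\|V\|\lesssim G$. The assertion now follows from Green's formula
\[\int_\Gamma g\,\partial_\nu u=\int_\Gamma u\,\partial_\nu V+\int_\Omega V(Pu-\ii\lambda u).\qedhere\]
\end{proof}

\section{Decay rates}\label{sec5}

\subsection{General discussion}
In this section (A0--3) hold. We want to bound $(A+\ii\lambda)^{-1}$. Since $A$ commutes with complex conjugation, it suffices to consider positive $\lambda$. So let $\lambda\ge1$, $U=(u,v,w,z)\in D(A)$ and
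\begin{equation}\label{setup}
F=(f_1,f_2,f_3,f_4)=(A+\ii\lambda)U,\qquad\|U\|_\cH=1,\qquad\eps:=\|F\|_\cH\le1.
\end{equation}
Our task is to bound $\eps$ from below. Written in components, \eqref{setup} says that
\begin{gather}
w=\ii\lambda u-f_1,\qquad z=\ii\lambda v-f_2,\qquad Pu=-f_3-\ii\lambda f_1,\label{comp}\\
\fa(v,\xi)+\ii\lambda\int_{\Gamma_1}u\bar\xi=\int_{\Gamma_1}h\bar\xi\qquad\text{for all $\xi\in H^1(\Gamma_1)$,}\label{memb}
\end{gather}
where $h=\mu f_4+{f_1}_{|\Gamma_1}-(\delta+\ii\lambda\mu)z$. By \eqref{diss},
\begin{equation}\label{small}
\int_{\Gamma_1}\delta|z|^2=\Real[F,U]\le\eps.
\end{equation}
From \eqref{comp} we get $\|\Delta u\|+\|z\|_{H^1(\Gamma_1)}\lesssim\lambda$, so \eqref{H2} applies. Setting $Z=\|z\|_{\Gamma_1}+\eps\lesssim1$, we have
\begin{equation}\label{apriori}
\|u\|_\lambda\lesssim1,\qquad\|u\|_{H^2(\Omega)}\lesssim\lambda,\qquad\|Pu\|\lesssim\lambda\eps,\qquad\lambda\|v\|_{\Gamma_1}\lesssim Z,\qquad\|h\|_{\Gamma_1}\lesssim\lambda Z.
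\end{equation}
The choice $\xi=v$ in \eqref{memb}, and Green's formula in $\Omega$, give
\begin{equation}\label{pot}
\fa(v,v)\lesssim Z^2+Z\|u\|_{\Gamma_1},\qquad\|\nabla u\|^2\lesssim\lambda^2\|u\|^2+Z\|u\|_{\Gamma_1}+\eps^2.
\end{equation}
Adding up the terms of $\|U\|_\cH^2$, we conclude that
\begin{equation}\label{one}
1\lesssim\lambda\|u\|+\|u\|_{\Gamma_1}+Z.
\end{equation}

\subsection{Damping on an open set}
\begin{prop}\label{logres}
In the setting \eqref{setup} we have $\eps\gtrsim e^{-C\lambda}$.
\end{prop}
\begin{proof}
\noindent{\bf Step 1.} \emph{The fluid cannot be almost at rest.} Put $Y=\lambda(\|u\|+\|u\|_\Gamma+\eps)$. We claim that $Y\gtrsim1$. Since $\|\nabla_\Gamma v\|_{\Gamma_1}+\lambda\|v\|_{\Gamma_1}\lesssim1$, Lemma~\ref{dual} with $g=\bar v$ gives $\lambda|\int_{\Gamma_1}z\bar v|\lesssim Y$. Hence
$$\|z\|_{\Gamma_1}^2=\int_{\Gamma_1}z\,\overline{(\ii\lambda v-f_2)}\lesssim Y.$$
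Then \eqref{one} gives $1\lesssim Y+Y^{1/2}$, which proves the claim.

\noindent{\bf Step 2.} \emph{The Cauchy data of $u$ are small on an open set.} Fix a real $\eta\in C_c^\infty(\R^N)$ whose support meets $\Gamma$ only inside $\omega$, and which equals $1$ on a nonempty relatively open set $\omega'\subseteq\omega$. By (A2), \eqref{small} and \eqref{comp},
$$\|z\|_\omega+\lambda\|v\|_\omega\lesssim\eps^{1/2},\qquad\|h\|_\omega\lesssim\lambda\eps^{1/2}.$$
Moreover $\|u\|_\Gamma\lesssim1$ and $\|u\|_{H^1(\Gamma)}\lesssim\lambda$ by \eqref{apriori}. Taking $\xi=\eta^2v$ in \eqref{memb} we get
$$\|\eta\nabla_\Gamma v\|_{\Gamma_1}^2\lesssim\|v\|_\omega\big(\|\nabla_\Gamma v\|_{\Gamma_1}+\lambda\|u\|_\Gamma+\|h\|_\omega\big)\lesssim\eps^{1/2}.$$
Taking next $\xi=\eta^2u_{|\Gamma_1}$ we get
$$\lambda\|\eta u\|_\Gamma^2\lesssim\big(\|\eta\nabla_\Gamma v\|_{\Gamma_1}+\|v\|_\omega\big)\|u\|_{H^1(\Gamma)}+\|h\|_\omega\|u\|_\Gamma\lesssim\lambda\eps^{1/4}.$$
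By interpolation and \eqref{apriori},
$$\|\eta u\|_{H^1(\Gamma)}\lesssim\|\eta u\|_\Gamma^{1/3}\|\eta u\|_{H^{3/2}(\Gamma)}^{2/3}\lesssim\lambda\eps^{1/24}.$$
Since $\partial_\nu u=z$ on $\omega'$, we arrive at
$$\|Pu\|^2+\|\nabla u\|_{\omega'}^2+\|u\|_{\omega'}^2\lesssim\lambda^2\eps^{1/12}.$$

\noindent{\bf Step 3.} \emph{Conclusion.} We apply Lemma~\ref{glob} with $\tau=R\lambda$, $R\ge\tau_0$. Since $\partial_\nu u=z$ is a component of $U$, we have $\|u\|_\lambda+\|\partial_\nu u\|_\Gamma\lesssim1$. Steps 1 and 2 then give
$$1\lesssim Y^2\lesssim R^{-2}+\lambda^2e^{CR\lambda}\eps^{1/12},$$
with constants independent of $R$. Fixing $R$ large enough to absorb the first term completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Proposition~\ref{logres} for $|\lambda|\ge1$, and by Lemma~\ref{nospec} for $|\lambda|\le1$, we have $\|(A_*+\ii\lambda)^{-1}\|\le Ce^{C|\lambda|}$ on $\R$. Theorem~\ref{semi}--ii) gives $\|T_*(t)A_*^{-1}\|\lesssim1/\log(2+t)$. It remains to write \eqref{diff} as
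\begin{equation}\label{power}
U(t)-U^\infty(t)=\big[T_*(t/k)A_*^{-1}\big]^k\,\Pi A^kU_0.\qedhere
\end{equation}
\end{proof}

\subsection{Damping on the whole membrane}
Multiplying \eqref{imp} by $\bar\phi$ and separating the imaginary and real parts, we get
\begin{equation}\label{impen}
\lambda\|\phi\|_{\Gamma_1}^2\le\|f\|\,\|\phi\|,\qquad\|\nabla\phi\|^2\le\lambda^2\|\phi\|^2+\|f\|\,\|\phi\|.
\end{equation}
Moreover $\phi\in H^2(\Omega)$, because $\partial_\nu\phi\in H^{1/2}(\Gamma)$. The next lemma is known for smooth boundaries \cite{BLR,BSW}.

\begin{lem}\label{G0}
If $\Gamma_0=\emptyset$, then (G$_0$) holds.
\end{lem}
\begin{proof}
By \eqref{mor}, Lemma~\ref{tang} and the boundary condition,
$$\|\phi\|_\lambda^2\lesssim\|f\|^2+\lambda^2\|\phi\|_\Gamma^2+e^{-2d_0\lambda}\|\phi\|_\lambda^2.$$
By \eqref{impen}, $\lambda^2\|\phi\|_\Gamma^2\le\|f\|\,\|\phi\|_\lambda$. Hence $\|\phi\|_\lambda\lesssim\|f\|$ for large $\lambda$.
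\end{proof}

A comparison with \eqref{imp} was used for locally reacting walls in \cite{AN,NPS}. For such a wall the boundary equation bounds the trace of $u$ pointwise in terms of $z$ and the data. For a membrane it does so only with a loss of two derivatives, which we recover through Lemma~\ref{tang}.

\begin{prop}\label{polres}
Let $\essinf_{\Gamma_1}\delta>0$ and let (G$_\alpha$) hold. In the setting \eqref{setup} we have $\eps\gtrsim\lambda^{-2-\alpha}$ for all large $\lambda$.
\end{prop}
\begin{proof}
Put $\Theta=\|u\|_{\Gamma_1}$ and $Z_1=\eps^{1/2}+e^{-d_0\lambda}$. By \eqref{small}, $Z\lesssim Z_1$. Lemma~\ref{tang} and \eqref{apriori} give $\|u\|_{H^1(\Gamma_1)}\lesssim\lambda(\Theta+Z_1)$. We take $\xi=u_{|\Gamma_1}$ in \eqref{memb} and use \eqref{pot}:
$$\lambda\Theta^2\lesssim\fa(v,v)^{1/2}\|u\|_{H^1(\Gamma_1)}+\lambda Z\Theta\lesssim\lambda\big(Z_1+Z_1^{1/2}\Theta^{1/2}\big)(\Theta+Z_1).$$
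By Young's inequality,
\begin{equation}\label{trace}
\|u\|_{\Gamma_1}\lesssim Z_1.
\end{equation}

Now let $\phi$ solve \eqref{imp} with $f=\bar u$. By (G$_\alpha$) and \eqref{impen}, $\lambda\|\phi\|\lesssim\lambda^\alpha\|u\|$ and $\lambda\|\phi\|_{\Gamma_1}\lesssim\lambda^{\alpha/2}\|u\|$. Green's formula gives
$$\|u\|^2=\int_\Omega uP\phi=\int_\Omega\phi Pu-\int_{\Gamma_1}\phi\,(z+\ii\lambda u).$$
Hence, by \eqref{apriori} and \eqref{trace}, $\lambda\|u\|\lesssim\lambda^{1+\alpha}\eps+\lambda^{1+\alpha/2}Z_1$. Inserting this in \eqref{one} we obtain
$$1\lesssim\lambda^{1+\alpha}\eps+\lambda^{1+\alpha/2}\big(\eps^{1/2}+e^{-d_0\lambda}\big),$$
and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Part ii) follows from Proposition~\ref{polres}, Theorem~\ref{semi}--iii) with $s=2+\alpha$, and \eqref{power}. Part i) follows from ii) and Lemma~\ref{G0}.

Under the hypothesis of iii), Theorem~\ref{semi}--iii) and \eqref{onV} give $\|W\|_\cH\lesssim\lambda^s\|(A+\ii\lambda)W\|_\cH$ for all $W\in D(A)$ and $\lambda\ge1$. Let $\phi$ solve \eqref{imp} with $\lambda\|\phi\|=1$. We must show that $\|f\|\gtrsim\lambda^{-2s-6}$ for large $\lambda$, so we may assume $\|f\|\le1$.

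Put $d=\|f\|^{1/2}+e^{-d_0\lambda}$. By \eqref{impen} and Lemma~\ref{tang}, $\|\phi\|_{H^1(\Gamma_1)}\lesssim d$. Hence the solution of $-\Delta\phi_1+\phi_1=0$, $\partial_\nu\phi_1=\partial_\nu\phi$, satisfies $\|\phi_1\|_{H^2(\Omega)}\lesssim\lambda d$. Set $u=\phi-\phi_1$ and $W=(u,0,\ii\lambda u,0)\in D(A)$. Then
$$(A+\ii\lambda)W=(0,\,0,\,-Pu,\,\ii\lambda u_{|\Gamma_1}/\mu),$$
and this vector has norm $\lesssim\lambda^3d$. Therefore $1=\lambda\|\phi\|\le\|W\|_\cH+\lambda\|\phi_1\|\lesssim\lambda^{s+3}d$, which gives the required bound.
\end{proof}

\section{Optimality of the rates}\label{sec6}
In this section (A0--2) hold. We denote by $A^0$ the operator obtained from $A$ by setting $\delta=0$, so that $D(A^0)=D(A)$.

\subsection{Weakly damped modes}
An undamped mode on which the damping is small decays slowly. This principle is known, see \cite{CPSST}. We need it in the following form.

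\begin{lem}\label{quasi}
There is $\eps_0>0$ with the following property. Let $\lambda\in\R$, $|\lambda|\ge1$, $0<\eps\le\eps_0$, and let $W=(u,v,w,z)\in D(A)$ satisfy
$$|W|_E=1,\qquad\|(A^0+\ii\lambda)W\|_\cH+\int_{\Gamma_1}\delta|z|^2\le\eps.$$
Then $\fd(t)\gtrsim1/|\lambda|$ for $0\le t\le1/(24\eps)$.
\end{lem}
\begin{proof}
The vector $G=(A+\ii\lambda)W=(A^0+\ii\lambda)W+(0,0,0,\delta z/\mu)$ has norm $\lesssim\eps^{1/2}$. So $\|W-\Pi W\|_\cH\lesssim\eps^{1/2}$ by \eqref{onV}. By Lemma~\ref{split} it follows that $\|\Pi W\|_\cH\lesssim1$, and then $\|\Pi W\|_{D(A)}\lesssim|\lambda|$.

The function $\widetilde W(t)=T(t)W-e^{\ii\lambda t}W$ satisfies $\widetilde W'+A\widetilde W=-e^{\ii\lambda t}G$, $\widetilde W(0)=0$ and $|\widetilde W(t)|_E\le2$ for $t\ge0$. If $\tilde z$ is its last component, \eqref{diss} gives
$$\frac12\frac d{dt}|\widetilde W|_E^2\le-\int_{\Gamma_1}\delta|\tilde z|^2+\int_{\Gamma_1}\delta|z||\tilde z|+2\eps\le3\eps.$$
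For $t\le1/(24\eps)$ we thus have $|\widetilde W(t)|_E\le1/2$. Consequently $|T(t)\Pi W|_E\ge1/2-C\eps^{1/2}\ge1/4$ if $\eps_0$ is small.
\end{proof}

In a general domain such modes can be found by counting, since the fluid has many more degrees of freedom than the membrane.

\begin{lem}\label{count}
For every large $\Lambda$ there are $\lambda\in\R$ and $W=(u,v,w,z)\in D(A)$ such that $1\le|\lambda|\le\Lambda$, $(A^0+\ii\lambda)W=0$, $|W|_E=1$ and $\|z\|_{\Gamma_1}^2\lesssim1/\Lambda$.
\end{lem}
\begin{proof}
We apply Lemmas~\ref{gen}--\ref{split} with $\delta=0$. They give a subspace $\cH_*^0$ of finite codimension on which $-A^0$ generates a unitary group for $[\cdot,\cdot]$ and has compact resolvent. So $\cH_*^0$ has an orthonormal basis $W_j=(u_j,v_j,w_j,z_j)$ with $(A^0+\ii\lambda_j)W_j=0$ and $\lambda_j\in\R$. Let $\mathcal J=\{j:1\le|\lambda_j|\le\Lambda\}$.

We claim that $\#\mathcal J\gtrsim\Lambda^N$. Place in $\Omega$ a number $\gtrsim\Lambda^N$ of disjoint balls of radius $C_0/\Lambda$, and in each of them a rescaled copy of a fixed bump function. If the fixed constant $C_0$ is large enough, every linear combination $u$ of these functions satisfies $\|\Delta u\|\le\Lambda\|\nabla u\|$. This means that $|A^0U|_E\le\Lambda|U|_E$ for $U=(u,0,0,0)$. Those $U$ that lie in $\cH_*^0$ still form a space of dimension $\gtrsim\Lambda^N$. No nonzero element of it is orthogonal to all $W_j$ with $|\lambda_j|\le\Lambda$. As only finitely many $j$ have $|\lambda_j|<1$, the claim follows.

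Let $j\in\mathcal J$. We have $w_j=\ii\lambda_ju_j$ and $z_j=\ii\lambda_jv_j$, so $\|u_j\|_\Gamma^2\lesssim\|u_j\|\,\|u_j\|_{H^1(\Omega)}\lesssim1/|\lambda_j|$. Testing the membrane equation with $v_j$ gives $\fa(v_j,v_j)\lesssim\|z_j\|_{\Gamma_1}^2+\|u_j\|_\Gamma^2$. Hence
$$\|\nabla_\Gamma z_j\|_{\Gamma_1}^2\lesssim\Lambda^2\|z_j\|_{\Gamma_1}^2+\Lambda.$$
For $R\ge1$ let $Q$ be the spectral projection of $-\Div_\Gamma\nabla_\Gamma$ in $L^2(\Gamma_1)$ for the interval $[0,R^2\Lambda^2]$. Its rank is $\lesssim(R\Lambda)^{N-1}$, by the min--max principle and Poincar\'e's inequality on small cubes in Lipschitz charts. We have
$$\|z_j\|_{\Gamma_1}^2\le\|Qz_j\|_{\Gamma_1}^2+CR^{-2}\big(\|z_j\|_{\Gamma_1}^2+1/\Lambda\big).$$
Fixing $R$ large, we get $\|z_j\|_{\Gamma_1}^2\lesssim\|Qz_j\|_{\Gamma_1}^2+1/\Lambda$.

For a unit vector $\xi\in L^2(\Gamma_1)$ we have $\int_{\Gamma_1}z_j\bar\xi=[W_j,(0,0,0,\xi/\mu)]$. Bessel's inequality therefore gives $\sum_j|\int_{\Gamma_1}z_j\bar\xi|^2\lesssim1$. Summing over an orthonormal basis of the range of $Q$, we get $\sum_j\|Qz_j\|_{\Gamma_1}^2\lesssim\Lambda^{N-1}$. By the claim, some $j\in\mathcal J$ has $\|Qz_j\|_{\Gamma_1}^2\lesssim1/\Lambda$, and we take $W=W_j$.
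\end{proof}

\subsection{Proof of the lower bounds}
For integers $n\ge0$ we put
$$j_n(s)=s^{1-N/2}\mathsf J_{n+N/2-1}(s),\qquad Y_n(x)=(x_1+\ii x_2)^n/|x|^n,$$
where $\mathsf J$ is the Bessel function of the first kind. Then $j_n(\lambda|x|)Y_n(x)$ solves $Pu=0$, and $Y_n$ is a spherical harmonic with eigenvalue $n(n+N-2)$. We use the following classical facts \cite[Chapters~VII and XV]{Wat}.
\begin{itemize}
\item[-] The positive zeros of $j_n$ are simple, and each of the first three is $n(1+o(1))$ as $n\to\infty$.
\item[-] As $s\to\infty$, $j_0(s)=\sqrt{2/\pi}\,s^{(1-N)/2}\big[\cos(s-(N-1)\pi/4)+O(1/s)\big]$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Since $\fd(t)\asymp\|T_*(t)A_*^{-1}\|$, which is positive and nonincreasing, it suffices to consider large $t$. Part i) follows from Lemmas~\ref{quasi} and \ref{count}, with $\Lambda$ a large multiple of $t$.

In the setting of ii) put $u=j_n(\lambda|x|)Y_n$, $v=-\ii j_n'(\lambda)Y_n$ and $W=(u,v,\ii\lambda u,\ii\lambda v)$. Then $z=\lambda j_n'(\lambda)Y_n=\partial_\nu u$, so $W\in D(A)$. Moreover $(A^0+\ii\lambda)W=0$ exactly when
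\begin{equation}\label{disp}
\big[\sigma n(n+N-2)+\kappa-\mu\lambda^2\big]\,j_n'(\lambda)-\lambda j_n(\lambda)=0.
\end{equation}
If $s_1<s_2<s_3$ are consecutive positive zeros of $j_n$, then \eqref{disp} has a root in $[s_1,s_3]$. Indeed, the bracket is decreasing in $\lambda$. So either it vanishes at $s_2$, which is then a root, or it has the same sign at $s_2$ and at one of $s_1,s_3$. In the second case the left-hand side of \eqref{disp} changes sign between these two points, because $j_n'$ does.

Take $n=0$. For every large $\Lambda$ there is then a root $\lambda\in[\Lambda,2\Lambda]$. By \eqref{disp} and the asymptotics of $j_0$,
$$\|z\|_{\Gamma_1}\lesssim|j_0(\lambda)|\lesssim\lambda^{(1-N)/2},\qquad|W|_E\ge\lambda\|u\|\gtrsim\lambda\cdot\lambda^{(1-N)/2}.$$
So Lemma~\ref{quasi} applies to $W/|W|_E$ with $\eps=C\Lambda^{-2}$. Taking for $\Lambda$ a large multiple of $t^{1/2}$ proves ii).

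To prove iii) we may assume that the great circle is $\{x\in\Gamma:x_1^2+x_2^2=1\}$. For large $n$, \eqref{disp} has a root $\lambda=n(1+o(1))$. There is $r_1\in(0,1)$ such that $\delta=0$ wherever $|Y_1|>r_1$. Fixing $r_2\in(r_1,1)$, we have
$$\int_\Gamma\delta|Y_n|^2\lesssim r_1^{2n},\qquad\int_\Gamma|Y_n|^2\gtrsim r_2^{2n}.$$
Since $z$ is a multiple of $Y_n$ and $\|z\|_{\Gamma_1}\lesssim|W|_E$, Lemma~\ref{quasi} applies to $W/|W|_E$ with $\eps=C(r_1/r_2)^{2n}$. Taking for $n$ the integer part of a large multiple of $\log t$ proves iii).

For iv) we use whispering gallery modes of the rigid sphere. Let $\lambda=n(1+o(1))$ be a zero of $j_n'$ between the first two positive zeros of $j_n$. Put $y(r)=j_n(\lambda r)$ and fix $r_0<r_1<r_2<r_3<1$. For large $n$ we have $y>0$ on $(0,r_3]$. On this interval $g=ry'/y$ satisfies
$$rg'=n(n+N-2)-\lambda^2r^2-g^2-(N-2)g,\qquad g(0^+)=n.$$
Put $\vartheta=\frac12(1-r_3^2)^{1/2}$. The right-hand side is negative where $g\ge n$ and, for large $n$, positive where $g=\vartheta n$. Hence $\vartheta n\le g\le n$ on $(0,r_3]$. In particular $y$ is increasing there, and $y(r_1)\le(r_1/r_2)^{\vartheta n}y(r_2)$.

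Let $\chi$ be a smooth function that vanishes near $r_0$ and equals $1$ on $[r_1,1]$. Set $u=\chi(|x|)y(|x|)Y_n$ and $W=(u,0,\ii\lambda u,0)$. Then $W\in D(A)$ and $(A^0+\ii\lambda)W=(0,0,-Pu,0)$, with $Pu$ supported in $\{|x|\le r_1\}$. Therefore
$$\|Pu\|\lesssim n\,y(r_1)\|Y_n\|_{\Gamma_0},\qquad|W|_E\ge\lambda\|u\|\gtrsim n\,y(r_2)\|Y_n\|_{\Gamma_0}.$$
So Lemma~\ref{quasi} applies to $W/|W|_E$ with $\eps=C(r_1/r_2)^{\vartheta n}$, and we conclude as in iii).
\end{proof}

\end{document}
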